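\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\I}{\mathrel{\sqsubset}}
\newcommand{\all}[2]{\forall^{#1}#2\;}

\begin{document}
\title{Products of ultrafilters and the exchange of quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldberg proved from the Generalized Continuum Hypothesis that two ultrafilters
commute under the tensor product exactly when their Cartesian product is an
ultrafilter. We give a self-contained proof made of two short arguments: one
counts the rows and columns of a relation, and the other exchanges ultrafilter
quantifiers three times. We also give an elementary proof of the rest of his
theorem, which characterizes the same pairs by the internal relation. This proof
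uses no factorization of ultrapowers. For countably complete ultrafilters, it
derives Goldberg's indecomposability condition from mutual internality in ZFC.
\end{abstract}

\section{Introduction}

Given two ultrafilters, there are three natural tests for a set of pairs to be
large. It may contain a rectangle with large sides, almost all of its rows may be
large, or almost all of its columns may be large. A set that passes the first test
passes the other two, and one would like to know whether this is the only reason
the latter can agree.

\begin{qst}\label{qst:main}
Suppose the row test and the column test agree on every set of pairs. Must every
set that passes them contain a rectangle with large sides?
\end{qst}

Goldberg \cite{Products} showed that the answer is yes under the Generalized
Continuum Hypothesis (GCH). The purpose of this paper is to give a shorter and
more elementary proof of his result.

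Throughout, \(U\) and \(W\) are ultrafilters on sets \(X\) and \(Y\). We write
\(\all{U}{x}\varphi(x)\) to mean \(\{x\in X:\varphi(x)\}\in U\).

\begin{defn}
The \emph{Cartesian product} \(U\times W\) is the filter generated by the
rectangles \(A\times B\) with \(A\in U\) and \(B\in W\). The two
\emph{tensor products} are the ultrafilters
\begin{align*}
U\ltimes W&=\{R\subseteq X\times Y:\all{U}{x}\all{W}{y}(x,y)\in R\},\\
U\rtimes W&=\{R\subseteq X\times Y:\all{W}{y}\all{U}{x}(x,y)\in R\}.
\end{align*}
We say that \(U\) and \(W\) \emph{commute} if \(U\ltimes W=U\rtimes W\), that is,
if the quantifiers \(\forall^U\) and \(\forall^W\) can always be exchanged.
\end{defn}

\begin{thm}[Goldberg; GCH]\label{thm:main}
Two ultrafilters commute if and only if their Cartesian product is an ultrafilter.
\end{thm}

The full form of the theorem involves two more notions. The first is combinatorial.

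\begin{defn}
For infinite cardinals \(\lambda\leq\eta\), the ultrafilter \(U\) is
\emph{\((\lambda,\eta)\)-indecomposable} if every function from \(X\) into a set
of size at most \(\eta\) takes fewer than \(\lambda\) values on some set in \(U\).
It is \emph{\(\lambda\)-indecomposable} if this holds with \(\eta=\lambda\).
\end{defn}

Thus \((\lambda,\lambda^+)\)-indecomposability is the conjunction of
\(\lambda\)-indecomposability and \(\lambda^+\)-indecomposability. The second
notion concerns the ultrapower embeddings \(j_U:V\to M_U\) and \(j_W:V\to M_W\),
whose targets need not be wellfounded.

\begin{defn}\label{defn:internal}
We write \(U\I W\), and call \(U\) \emph{internal} to \(W\), if there are an
ultrafilter \(D\) of \(M_W\) and an isomorphism \(k:(M_D)^{M_W}\to j_U(M_W)\) with
\(k\circ(j_D)^{M_W}=j_U\restriction M_W\).
\end{defn}

\begin{thm}[Goldberg; GCH]\label{thm:full}
The following are equivalent for all ultrafilters \(U\) and \(W\):
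\begin{enumerate}
\item[(1)] \(U\times W\) is an ultrafilter.
\item[(2)] \(U\times W=U\ltimes W\).
\item[(3)] \(U\) and \(W\) commute.
\item[(4)] For every infinite cardinal \(\lambda\), one of \(U\) and \(W\) is
\((\lambda,\lambda^+)\)-indecomposable.
\item[(5)] \(U\I W\) and \(W\I U\).
\end{enumerate}
\end{thm}

The idea of routing the proof through (4) is Goldberg's, and we keep it. His proof
of Theorem~\ref{thm:main} uses Blass's characterization of (1) \cite{Blass}, a
theory of regularity of one filter relative to another, the Kat\v{e}tov order, and
the theorem of \v{C}udnovski\u{\i}--\v{C}udnovski\u{\i} \cite{CC} and Kunen--Prikry
\cite{KP} on uniform ultrafilters over successor cardinals. The proof in
Section~\ref{sec:commute} needs none of these. It does borrow two ideas. The count
of rows and columns is a form of Goldberg's minimal counterexample argument, and
the family of injections in the second half is the Ulam matrix that underlies
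\cite{CC,KP}. The description of commutativity by quantifiers appears in
\cite{UltimateL} and in Engstr\"om \cite{Engstrom}, who quotes Goldberg's theorem
and studies its analogues for other quantifiers.

The larger saving is in the implication from (5) to (4). In \cite{Products} this is
an induction on \(\lambda\) that combines a Ketonen order for countably incomplete
ultrafilters, two applications of Silver's factorization theorem \cite{Silver}, a
lemma of Kunen on extending complete filters, and an analysis inside an intermediate
ultrapower. In Section~\ref{sec:internal} we retain only the diagonalization behind
the Ketonen order, and replace the rest by a colouring argument. \L o\'s's theorem,
used to unpack Definition~\ref{defn:internal}, is the only result quoted in the
proof of Theorem~\ref{thm:full}.

A different choice of colouring gives the following, which Goldberg proves from GCH.
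He remarks in \cite[arXiv version, \S3.3]{Products} that he knows no proof in ZFC.

\begin{thm}[ZFC]\label{thm:zfc}
If \(U\) and \(W\) are countably complete, then (5) implies (4).
\end{thm}

We do not settle Question~\ref{qst:main} in ZFC, nor the question of whether
mutually internal countably complete ultrafilters must commute
\cite[Question 5.5.23]{UA}.

\section{Preliminaries}

The phrase ``almost all'' refers to \(U\) for points of \(X\) and to \(W\) for
points of \(Y\). A function defined almost everywhere is extended arbitrarily when
convenient. For \(R\subseteq X\times Y\), let \(R_x=\{y:(x,y)\in R\}\) and
\(R^y=\{x:(x,y)\in R\}\).

Let \(\lambda\) be an infinite cardinal. A function \(f:X\to\lambda\) is
\emph{uniform} if \(|f[A]|=\lambda\) for all \(A\in U\). It is \emph{unbounded} if
\(\all{U}{x}\alpha<f(x)\) for each \(\alpha<\lambda\). Uniform functions are
unbounded, and a function that is not unbounded is bounded below \(\lambda\) on a
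set in \(U\). The same terms apply to functions on \(Y\), using \(W\).

\begin{lma}\label{lma:uniform}
If (4) fails, then after interchanging \(U\) and \(W\) if necessary, there are
infinite cardinals \(\lambda\leq\mu\leq\lambda^+\) and uniform functions
\(f:X\to\lambda\) and \(g:Y\to\mu\).
\end{lma}

\begin{proof}
Suppose neither ultrafilter is \((\kappa,\kappa^+)\)-indecomposable. For each of
them, restrict a witnessing function to a large set on which it takes as few values
as possible. Enumerating these values gives a uniform function into \(\kappa\) or
\(\kappa^+\).
\end{proof}

\section{Indecomposability and commutativity}\label{sec:commute}

We prove two theorems of ZFC, both due to Goldberg
\cite[Theorems 2.14 and 2.15]{Products}.

\begin{thm}\label{thm:rectangle}
If for every infinite cardinal \(\lambda\) one of \(U\) and \(W\) is
\((\lambda,2^\lambda)\)-indecomposable, then \(U\times W\) is an ultrafilter.
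\end{thm}

\begin{thm}\label{thm:commute}
If \(U\) and \(W\) commute, then for every infinite cardinal \(\lambda\) one of them
is \((\lambda,\lambda^+)\)-indecomposable.
\end{thm}

Both tensor products are ultrafilters extending \(U\times W\), so (1) is equivalent
to (2) and implies (3). Theorem~\ref{thm:commute} says that (3) implies (4), and
under GCH Theorem~\ref{thm:rectangle} says that (4) implies (1). The two theorems
therefore yield the equivalence of (1)--(4), and in particular
Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:rectangle}]
Fix \(R\subseteq X\times Y\). For \(A\in U\) and \(B\in W\), the \emph{rows} of
\(A\times B\) are the sets \(R_x\cap B\) with \(x\in A\), and its \emph{columns} are
the sets \(R^y\cap A\) with \(y\in B\). Let \(\nu\) be the least cardinal such that
some such rectangle \(A\times B\) has just \(\nu\) distinct rows or just \(\nu\)
distinct columns. By symmetry, say rows. Points of \(A\) with the same row belong to
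the same columns, so there are at most \(2^\nu\) columns.

If \(\nu\) were infinite, the hypothesis would apply to \(x\mapsto R_x\cap B\) or to
\(y\mapsto R^y\cap A\), and shrinking \(A\) or \(B\) would leave fewer than \(\nu\)
rows or fewer than \(\nu\) columns. So \(\nu\) is finite, and we can shrink \(A\)
until there is a single row \(S\). Now \(A\times S\) is contained in \(R\), while
\(A\times(B\setminus S)\) is disjoint from \(R\), and one of these two rectangles
belongs to \(U\times W\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:commute}]
Suppose not, and take \(f:X\to\lambda\) and \(g:Y\to\mu\) as in
Lemma~\ref{lma:uniform}. Since \(g(y)<\lambda^+\), we can choose injections
\(e_y:g(y)\to\lambda\). An inequality \(e_y(\alpha)<\xi\) is understood to include
the assertion \(\alpha<g(y)\). As \(g\) and \(f\) are unbounded,
\[
\all{W}{z}\all{W}{y}\all{U}{x} e_y(g(z))<f(x).
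\]
Two exchanges move \(\forall^U x\) to the front. Hence there is a single
\(\xi<\lambda\) such that \(\all{W}{z}\all{W}{y}e_y(g(z))<\xi\). In other words, the
set
\[
T=\{\alpha<\mu:\all{W}{y}e_y(\alpha)<\xi\}
\]
contains \(g(z)\) for almost all \(z\). Since \(g\) is uniform, there is an injection
\(t:\lambda\to T\), and then
\[
\all{U}{x}\all{W}{y} e_y(t(f(x)))<\xi.
\]
A third exchange gives a \(y\) such that \(e_y\circ t\circ f\) maps some \(A\in U\)
into \(\xi\). But \(e_y\) and \(t\) are injective, so \(|f[A]|\leq|\xi|<\lambda\).
This contradicts the uniformity of \(f\).
\end{proof}

\section{The internal relation}\label{sec:internal}

\subsection{Quantifiers and the internal relation}

The relation \(U\I W\) says that \(\forall^U\) can be moved past \(\forall^W\),
provided that \(U\) is allowed to change on the way. This is Goldberg's criterion
\(s_W(U)\in M_W\) from \cite{Products}, written with quantifiers.

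\begin{lma}\label{lma:translate}
\(U\I W\) if and only if there are ultrafilters \(U_y\) on \(X\), for \(y\in Y\),
such that for every \(R\subseteq X\times Y\),
\begin{equation}\label{eq:U}
\all{U}{x}\all{W}{y}(x,y)\in R\iff\all{W}{y}\all{U_y}{x}(x,y)\in R.
\end{equation}
\end{lma}

\begin{proof}
We describe the two models in Definition~\ref{defn:internal} using \L o\'s's theorem.
The model \(j_U(M_W)\) is the ultrapower of \(M_W\) by \(U\). Its elements are classes
of functions \(F(x,y)\), with equality and membership evaluated by
\(\forall^U x\,\forall^W y\). An ultrafilter \(D\) of \(M_W\) is represented by a
sequence of ultrafilters \(D_y\) on sets \(Z_y\). The elements of \((M_D)^{M_W}\) are
classes of functions \(G(y,z)\), where \(z\in Z_y\), with equality and membership
evaluated by \(\forall^W y\,\forall^{D_y}z\). In both cases the embedding of \(M_W\)
sends \([a]_W\) to the class of the function with value \(a(y)\).

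Suppose \(D\) and \(k\) witness \(U\I W\). Choose \(G\) whose class is sent by \(k\)
to the class of \(F(x,y)=x\). Since \(k\) preserves membership in the image of
\([y\mapsto R^y]_W\),
\[
\all{U}{x}\all{W}{y}x\in R^y\iff\all{W}{y}\all{D_y}{z}G(y,z)\in R^y.
\]
The case \(R=X\times Y\) shows that we may take \(G\) to have values in \(X\). Then
\(U_y=\{A\subseteq X:\all{D_y}{z}G(y,z)\in A\}\) satisfies \eqref{eq:U}.

Conversely, given the \(U_y\), let \(D_y=U_y\) and send the class of \(G(y,x)\) to
the class of \(F(x,y)=G(y,x)\). By \eqref{eq:U} this is a well-defined isomorphism,
and it commutes with the embeddings.
\end{proof}

Taking \(U_y=U\), and arguing symmetrically for \(W\), we see that (3) implies (5).

For the rest of the paper, assume \(U\I W\) and \(W\I U\). Fix ultrafilters \(U_y\)
satisfying \eqref{eq:U}, and ultrafilters \(W_x\) on \(Y\) such that for every \(R\),
\begin{equation}\label{eq:W}
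\all{W}{y}\all{U}{x}(x,y)\in R\iff\all{U}{x}\all{W_x}{y}(x,y)\in R.
\end{equation}

\subsection{The internal relation and unbounded functions}

The next lemma is Goldberg's. Its proof is his diagonalization for the irreflexivity
of the Ketonen order \cite{Products}, carried out on \(X\) and \(Y\) simultaneously
so that the order itself is not needed.

\begin{lma}\label{lma:diagonal}
There is no infinite cardinal \(\delta\) admitting unbounded functions
\(p:X\to\delta\) and \(q:Y\to\delta\).
\end{lma}

\begin{proof}
Given \(p\) and \(q\), define \(A\subseteq X\) and \(B\subseteq Y\) by simultaneous
recursion on the values of \(p\) and \(q\):
\begin{align*}
x\in A&\iff\all{W_x}{y}\bigl(q(y)<p(x)\text{ and }y\in B\bigr),\\
y\in B&\iff\all{U_y}{x}\bigl(p(x)<q(y)\text{ and }x\notin A\bigr).
\end{align*}
By \eqref{eq:W} and the unboundedness of \(p\),
\[
A\in U\iff\all{W}{y}\all{U}{x}\bigl(q(y)<p(x)\text{ and }y\in B\bigr)\iff B\in W.
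\]
In the same way, \eqref{eq:U} and the unboundedness of \(q\) give
\(B\in W\iff A\notin U\), a contradiction.
\end{proof}

\subsection{Indecomposability from mutual internality}

The following completes the proof of Theorem~\ref{thm:full}.

\begin{thm}[GCH]\label{thm:internal}
If \(U\I W\) and \(W\I U\), then for every infinite cardinal \(\lambda\) one of \(U\)
and \(W\) is \((\lambda,\lambda^+)\)-indecomposable.
\end{thm}

We follow the proof of Theorem~\ref{thm:commute}. Lemma~\ref{lma:diagonal} does the
work of the first two exchanges. For the third we have only \eqref{eq:W}, so the set
\(T\) is replaced by sets \(C_x\) that vary with \(x\), and the injection \(t\) by a
colouring that takes every value on almost every \(C_x\). The colouring is built by
Bernstein's method, as in the Erd\H{o}s--Hajnal--Rado construction of a J\'onsson
algebra on \(\lambda^+\) \cite{EHR}, and it is used much as in Kunen's inconsistency
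theorem \cite[\S23]{Kanamori}.

\begin{proof}
Suppose not, and take uniform \(f:X\to\lambda\) and \(g:Y\to\mu\) as in
Lemma~\ref{lma:uniform}. By Lemma~\ref{lma:diagonal}, every function
\(Y\to\lambda\) is bounded on a set in \(W\). In particular \(\mu=\lambda^+\), and
so, by the same lemma, every function \(X\to\lambda^+\) is bounded on a set in \(U\).

Choose injections \(e_y:g(y)\to\lambda\). For each \(\alpha<\lambda^+\), the function
\(y\mapsto e_y(\alpha)\) is defined almost everywhere, so there is a \(\xi<\lambda\)
with \(\all{W}{y}e_y(\alpha)<\xi\). Fix one \(\xi\) that works for all \(\alpha\) in
an unbounded set \(T\subseteq\lambda^+\), and let
\(\sigma_y=\{\alpha<g(y):e_y(\alpha)<\xi\}\). Then
\begin{equation}\label{eq:cover}
|\sigma_y|<\lambda\text{ for all }y,\qquad
\all{W}{y}\alpha\in\sigma_y\text{ for all }\alpha\in T.
\end{equation}
Let \(C_x=\{\alpha<\lambda^+:\all{W_x}{y}\alpha\in\sigma_y\}\). By \eqref{eq:W},
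every \(h:X\to\lambda^+\) satisfies
\begin{equation}\label{eq:select}
\all{U}{x}h(x)\in C_x\iff\all{W}{y}\all{U}{x}h(x)\in\sigma_y.
\end{equation}

\begin{clm}\label{clm:unbounded}
Almost every \(C_x\) is unbounded in \(\lambda^+\).
\end{clm}

Otherwise \(x\mapsto\sup C_x\) maps a set in \(U\) into \(\lambda^+\), and hence is
bounded by some \(\gamma<\lambda^+\) almost everywhere. But \eqref{eq:select}, applied
to constant functions, shows that each \(\alpha\in T\) lies in almost every \(C_x\).
Taking \(\alpha>\gamma\) gives a contradiction.

\begin{clm}\label{clm:colour}
There is no \(c:\lambda^+\to\lambda\) such that \(c[C_x]=\lambda\) for almost all \(x\).
\end{clm}

Given such a \(c\), choose \(h(x)\in C_x\) with \(c(h(x))=f(x)\) for almost all \(x\).
By \eqref{eq:select} there is a \(y\) such that \(f(x)\in c[\sigma_y]\) for almost all
\(x\). Since \(|\sigma_y|<\lambda\), this contradicts the uniformity of \(f\).

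\medskip
We now use \(2^\lambda=\lambda^+\) to enumerate the subsets of \(\lambda^+\) of size
\(\lambda\) as \(\langle S_\beta:\beta<\lambda^+\rangle\). By
Claim~\ref{clm:unbounded}, almost every \(C_x\) includes some \(S_\beta\). The least
such \(\beta\), as a function of \(x\), is almost everywhere less than some fixed
\(\gamma<\lambda^+\). List the pairs \((\beta,\eta)\in\gamma\times\lambda\) in order
type \(\lambda\). At the stage devoted to \((\beta,\eta)\), fewer than \(\lambda\)
points have been coloured, so we can give the colour \(\eta\) to an uncoloured point
of \(S_\beta\). At the end, give all remaining points the colour \(0\). The resulting
\(c:\lambda^+\to\lambda\) maps \(S_\beta\) onto \(\lambda\) for every
\(\beta<\gamma\), contrary to Claim~\ref{clm:colour}.
\end{proof}

Only the last paragraph used GCH. For countably complete ultrafilters, we can instead
take the colouring from Woodin's proof of Kunen's theorem \cite[\S23]{Kanamori}. It
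comes from Solovay's theorem that every stationary subset of a regular uncountable
cardinal \(\kappa\) can be partitioned into \(\kappa\) stationary sets
\cite[Theorem 8.10]{Jech}.

\begin{proof}[Proof of Theorem~\ref{thm:zfc}]
Argue as above, but replace each \(\sigma_y\) by its closure in \(\lambda^+\). Each
new point is the supremum of an initial segment of \(\sigma_y\), so \eqref{eq:cover}
remains true, and therefore so do both claims.

Almost every \(W_x\) is countably complete. If not, then for almost all \(x\) choose
\(n_x:Y\to\omega\) that is constant on no set in \(W_x\). Since \(U\) and \(W\) are
countably complete, there is an \(m\) with \(\all{W}{y}\all{U}{x}n_x(y)=m\). Then
\eqref{eq:W} gives \(\all{U}{x}\all{W_x}{y}n_x(y)=m\), a contradiction.

When \(W_x\) is countably complete, \(C_x\) inherits from the sets \(\sigma_y\) their
closure under suprema of increasing \(\omega\)-sequences. By
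Claim~\ref{clm:unbounded}, almost every \(C_x\) therefore meets every stationary
subset of \(E=\{\alpha<\lambda^+:\operatorname{cf}(\alpha)=\omega\}\). Partition \(E\)
into stationary sets \(E_\eta\) for \(\eta<\lambda\). Any \(c:\lambda^+\to\lambda\)
that takes the value \(\eta\) on each \(E_\eta\) contradicts Claim~\ref{clm:colour}.
\end{proof}

\end{document}
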